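# A short proof of the simultaneous Brjuno theorem for commuting germs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the following theorem of Stolovitch and Raissy: commuting, formally linearizable germs of biholomorphisms of $\mathbb C^n$ with diagonalizable linear parts are simultaneously holomorphically linearizable when their eigenvalues satisfy the simultaneous Brjuno condition. Arbitrary resonances are allowed. The proof rests on one estimate, which bounds the Taylor polynomial of degree $2m$ of the formal linearization once the Taylor polynomial of degree $m$ is under control. It involves no counting of small divisors and no iterated changes of coordinates.

*Mathematics Subject Classification.* Primary 37F50; Secondary 32H50.

*Key words and phrases.* Simultaneous linearization, commuting germs, small divisors, Brjuno condition, resonances.

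## 1. Introduction

A germ of biholomorphism $f$ of $(\mathbb C^n,0)$ with linear part $\Lambda$ is *formally linearizable* if the equation $f\circ\varphi=\varphi\circ\Lambda$ has a formal solution $\varphi$ tangent to the identity. It is *holomorphically linearizable* if some such solution converges. For several germs $f_1,\dots,f_h$, with linear parts $\Lambda_1,\dots,\Lambda_h$, one asks for a *simultaneous linearization*, that is, a single $\varphi$ tangent to the identity with
$$
f_k\circ\varphi=\varphi\circ\Lambda_k,\qquad k=1,\dots,h. \tag{1}
$$

We shall only consider simultaneously diagonalizable linear parts, and we choose linear coordinates in which $\Lambda_k=\operatorname{Diag}(\lambda_{k,1},\dots,\lambda_{k,n})$. For $Q=(q_1,\dots,q_n)\in\mathbb N^n$ we write $|Q|=q_1+\dots+q_n$ and $\Lambda_k^Q=\lambda_{k,1}^{q_1}\cdots\lambda_{k,n}^{q_n}$. Solving (1) requires dividing by the numbers $\Lambda_k^Q-\lambda_{k,j}$. When they vanish a formal solution may fail to exist, and when they are small it may diverge.

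For one germ without resonances, convergence under an arithmetic condition goes back to Siegel [Si] and Brjuno [Brj]; see [FMS] for a recent treatment by tree expansions. For one formally linearizable germ with resonances it is due to Rüssmann [Rü2]; see also [ÉV] and [R1].

Moser [M], working with commuting circle maps, saw that an arithmetic condition on the family as a whole can be enough. Gramchev and Yoshino [GY] obtained a result of this kind for germs in $\mathbb C^n$ under a Diophantine condition. The theorem under a Brjuno-type condition appears in Stolovitch [St, Theorem 2.1] and in Raissy [R2, Theorems 1.3 and 1.4]. Both use majorant series and count the small divisors of each size in the resulting products, by means of lemmas of Siegel and Brjuno (compare [Pö]).

Our purpose is to give a simpler proof of this theorem. To state it we need two definitions. The coefficient of $z^Q$ in the $j$-th component of a formal map $v$ is denoted by $v_{Q,j}$.

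**Definition 1.1.** A pair $(Q,j)$, with $|Q|\ge2$ and $1\le j\le n$, is *resonant* if $\Lambda_k^Q=\lambda_{k,j}$ for every $k$. A formal simultaneous linearization $\varphi$ is *non-resonant* if $\varphi_{Q,j}=0$ for all resonant pairs.

**Definition 1.2.** For $m\ge2$ put
$$
\omega(m)=\min\Big(\{1\}\cup\Big\{\max_{1\le k\le h}|\Lambda_k^Q-\lambda_{k,j}|\ :\ 2\le|Q|\le m,\ (Q,j)\text{ not resonant}\Big\}\Big).
$$
The *simultaneous Brjuno condition* holds if, for some integers $1=m_0<m_1<m_2<\cdots$,
$$
\sum_{i\ge0}\frac1{m_i}\log\frac1{\omega(m_{i+1})}<+\infty. \tag{2}
$$

The minimum in [R2, Definition 1.2] runs over a set of pairs containing all the non-resonant ones, and capping a non-increasing function at $1$ does not affect (2). Hence the condition of [R2] implies ours, and the next two statements contain Theorems 1.3 and 1.4 of that paper.

**Theorem 1.1.** *Let $f_1,\dots,f_h$ be germs of biholomorphisms of $(\mathbb C^n,0)$, with $h,n\ge1$, whose linear parts are simultaneously diagonalizable and satisfy the simultaneous Brjuno condition. If they have a formal simultaneous linearization, then they have a holomorphic one.*

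**Theorem 1.2.** *Under the same assumptions on the linear parts, suppose that each $f_k$ is formally linearizable. Then a holomorphic simultaneous linearization exists if and only if $f_k\circ f_l=f_l\circ f_k$ for all $k,l$.*

The idea is to fix a non-resonant formal linearization $\varphi$, take its Taylor polynomial $p$ of degree $m$, and write
$$
\varphi-p=D\varphi\cdot u.
$$
Up to degree $2m$, each non-resonant coefficient of $u$ is obtained from $p$ by a single division by a small divisor. The resonant coefficients of $u$ are controlled because those of $\varphi$ vanish. Passing from degree $m$ to degree $2m$ therefore costs a factor $C/\omega(2m)$. We pay for it by dividing the radius by roughly the $m$-th root of this factor, and the Brjuno condition says that the total loss is finite.

Two ingredients are borrowed. Writing a correction as the derivative of the conjugacy times a new unknown is the device of Rüssmann's modified Newton method [Rü1], which Zehnder [Z] applied to Siegel's theorem. The doubling of degrees, with the corresponding choice of radii, is Brjuno's, as presented by Bernard [Be]. These works and Rüssmann's iteration for one resonant germ [Rü2] are the closest to ours. We use the two ingredients to obtain an a priori estimate on one fixed formal series.

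The simplest earlier proofs under the Brjuno condition known to us are that of [Be] and the recent one of Gaivão and Morgadinho [GM]. Both treat one non-resonant germ in one variable. At each step they estimate a change of coordinates, its inverse and the conjugated germ, and at the end they control an infinite composition. In our proof the germs never change, no inverse map is estimated, and the only compositions to be bounded are those of the given germs with the polynomial $p$. Several germs, several variables and resonances are all handled by the two cases at the end of Lemma 3.2. Unlike [GM] and [FMS], we do not aim at the best radius of convergence.

Section 2 settles the formal problem by linear algebra. Section 3 contains the main estimate and the proofs of Theorems 1.1 and 1.2. The appendix gives the standard reduction of (2) to the sequence $m_i=2^i$. No result from the papers cited above is used in the proofs.

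## 2. Non-resonant formal linearizations

Everything we need at the formal level is in the next proposition. Its content is in [R2, Section 2]. We prove it by letting the germs act on jets, a classical technique in the theory of normal forms (see for instance [C]).

**Proposition 2.1.** *For germs of biholomorphisms $f_1,\dots,f_h$ of $(\mathbb C^n,0)$ with diagonal linear parts, the following are equivalent:*

(a) *they have a formal simultaneous linearization;*

(b) *they commute pairwise and each of them is formally linearizable;*

(c) *they have a non-resonant formal simultaneous linearization.*

*Proof.* Clearly (c) implies (a), and (a) implies (b) because diagonal matrices commute.

Assume (b). Let $J_N$ be the finite-dimensional space of scalar power series modulo terms of degree greater than $N$. The operators $T_k\colon a\mapsto a\circ f_k$ on $J_N$ commute. Composition with a formal linearization of $f_k$ conjugates $T_k$ to the operator $a\mapsto a\circ\Lambda_k$, which is diagonal in the basis of monomials. Hence $J_N$ is the direct sum of the joint eigenspaces of $T_1,\dots,T_h$. Let $\pi_j$ be the projection, along this decomposition, onto the joint eigenspace with eigenvalues $(\lambda_{1,j},\dots,\lambda_{h,j})$.

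The truncations $J_{N+1}\to J_N$ commute with the $T_k$, and thus with $\pi_j$. So the elements $\pi_j(z_j)\in J_N$, for $N\ge1$, are the jets of a single formal series $\psi_j$. In $J_1$ we have $\pi_j(z_j)=z_j$. Therefore $\psi=(\psi_1,\dots,\psi_n)$ is tangent to the identity and satisfies $\psi\circ f_k=\Lambda_k\psi$ for all $k$. Its formal inverse $\varphi=\psi^{-1}$ solves (1).

It remains to see that $\varphi$ is non-resonant. The $j$-th component of $\varphi\circ\psi=\mathrm{id}$ reads
$$
z_j=\psi_j+\sum_{|Q|\ge2}\varphi_{Q,j}\,\psi^Q,
$$
and $\psi^Q\circ f_k=\Lambda_k^Q\psi^Q$. Applying $\pi_j$ in every $J_N$, we get
$$
\sum_{Q\,:\,(Q,j)\text{ resonant}}\varphi_{Q,j}\,\psi^Q=0.
$$
Composing on the right with $\varphi$ shows that all the coefficients in this sum vanish. $\square$

## 3. Convergence of the non-resonant linearization

Let $A$ be a formal power series with scalar, vector or matrix values. We denote by $[A]_d$ the sum of its terms of degree at most $d$, and we write $A\in O_d$ if it has no terms of degree less than $d$. For a scalar series and $r>0$ we put
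$$
\Big\|\sum a_Qz^Q\Big\|_r=\sum|a_Q|\,r^{|Q|}\in[0,+\infty],
$$
and for vectors and matrices we add the norms of all the entries. Expanding the series gives the usual rules
$$
\|AB\|_r\le\|A\|_r\|B\|_r,\qquad \|A\circ p\|_r\le\|A\|_s\quad\text{if }p(0)=0\text{ and }\max_j\|p_j\|_r\le s. \tag{3}
$$
The Jacobian matrix of a formal map $v$ satisfies
$$
r\,\|Dv\|_r=\sum_{Q,j}|Q|\,|v_{Q,j}|\,r^{|Q|}. \tag{4}
$$

In the next two lemmas $\varphi$ is a non-resonant formal simultaneous linearization. We set
$$
g_k=\Lambda_k^{-1}\circ f_k,\qquad v^{(k)}=\Lambda_k^{-1}\circ v\circ\Lambda_k\quad\text{for any formal map }v.
$$
Then $g_k$ is tangent to the identity, equation (1) becomes $g_k\circ\varphi=\varphi^{(k)}$, and
$$
(v^{(k)}-v)_{Q,j}=\frac{\Lambda_k^Q-\lambda_{k,j}}{\lambda_{k,j}}\,v_{Q,j}. \tag{5}
$$

We begin with a purely formal computation.

**Lemma 3.1.** *Let $m\ge1$, $p=[\varphi]_m$ and $u=(D\varphi)^{-1}(\varphi-p)\in O_{m+1}$. Writing $\equiv$ for equality modulo $O_{2m+1}$, we have*
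$$
\varphi-p\equiv Dp\cdot u \tag{6}
$$
*and, for every $k$,*
$$
D(g_k\circ p)\cdot(u^{(k)}-u)\equiv g_k\circ p-[g_k\circ p]_m. \tag{7}
$$

*Proof.* Since $D\varphi-Dp\in O_m$ and $u\in O_{m+1}$, we have (6).

Now we use the equality $p=\varphi-D\varphi\cdot u$ twice. First we substitute it in $g_k$. By Taylor's formula, whose remainder lies in $O_{2m+2}$, and the chain rule,
$$
g_k\circ p\equiv g_k\circ\varphi-(Dg_k\circ\varphi)\,D\varphi\cdot u=\varphi^{(k)}-D\varphi^{(k)}\cdot u.
$$
Next we conjugate it by $\Lambda_k$. As $D\varphi^{(k)}=\Lambda_k^{-1}(D\varphi\circ\Lambda_k)\Lambda_k$, this gives
$$
p^{(k)}=\varphi^{(k)}-D\varphi^{(k)}\cdot u^{(k)}.
$$
Subtracting, we obtain
$$
g_k\circ p-p^{(k)}\equiv D\varphi^{(k)}\cdot(u^{(k)}-u).
$$
Finally, $g_k\circ p-\varphi^{(k)}\in O_{m+1}$. Hence $p^{(k)}=[\varphi^{(k)}]_m=[g_k\circ p]_m$ and $D\varphi^{(k)}-D(g_k\circ p)\in O_m$, and (7) follows. $\square$

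Each $Dg_k-I$ is convergent and vanishes at the origin, so we can fix $r_0>0$ such that
$$
\|Dg_k-I\|_{2r_0}\le\tfrac15,\qquad k=1,\dots,h.
$$
We also fix $M\ge1$ such that $|\lambda_{k,j}|\le M$ for all $k,j$. The main estimate is the following.

**Lemma 3.2.** *Let $m\ge1$ and $0<r\le r_0$. If $\|D[\varphi]_m-I\|_r\le\frac15$, then*
$$
\big\|D[\varphi]_{2m}-D[\varphi]_m\big\|_r\le\frac{3hM}{\omega(2m)}.
$$

*Proof.* Let $p$ and $u$ be as in Lemma 3.1, and put
$$
B=Dp-I,\qquad B_k=D(g_k\circ p)-I,\qquad E_k=g_k\circ p-[g_k\circ p]_m.
$$
By hypothesis $\|B\|_r\le\frac15$, so (4) gives $\|p_j\|_r\le r+r\|B\|_r\le2r$. By (3), the matrix $A_k=(Dg_k-I)\circ p$ then satisfies $\|A_k\|_r\le\frac15$. The chain rule gives $B_k=A_k+B+A_kB$, whence $\|B_k\|_r\le\frac12$. Since $E_k$ consists of the terms of $g_k\circ p-\mathrm{id}$ of degree greater than $m$, (4) also gives
$$
\|E_k\|_r\le\frac rm\|B_k\|_r\le\frac r{2m}.
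$$

Put $\|A\|_*=\|[A]_{2m}\|_r$. This seminorm is finite on every formal series, is submultiplicative, and depends only on the class of $A$ modulo $O_{2m+1}$. By (7),
$$
u^{(k)}-u\equiv E_k-B_k\,(u^{(k)}-u).
$$
Thus $\|u^{(k)}-u\|_*\le\frac r{2m}+\frac12\|u^{(k)}-u\|_*$, that is,
$$
\|u^{(k)}-u\|_*\le\frac rm. \tag{8}
$$

We now bound each coefficient $u_{Q,j}$ with $m<|Q|\le2m$.

- If $(Q,j)$ is not resonant, then $|\Lambda_k^Q-\lambda_{k,j}|\ge\omega(2m)$ for some $k$. So (5) gives
$$
|u_{Q,j}|\le\frac M{\omega(2m)}\sum_{k=1}^h\big|(u^{(k)}-u)_{Q,j}\big|.
$$
- If $(Q,j)$ is resonant, then $(\varphi-p)_{Q,j}=0$. So (6) gives $|u_{Q,j}|=|(Bu)_{Q,j}|$.

Multiplying by $r^{|Q|}$, summing and using (8), we find
$$
\|u\|_*\le\frac{hMr}{m\,\omega(2m)}+\frac15\|u\|_*.
$$
Therefore, by (6),
$$
\|\varphi-p\|_*\le\frac65\|u\|_*\le\frac65\cdot\frac54\cdot\frac{hMr}{m\,\omega(2m)}=\frac{3hMr}{2m\,\omega(2m)}.
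$$
By (4), $\|D[\varphi]_{2m}-Dp\|_r\le\frac{2m}r\|\varphi-p\|_*$, which proves the lemma. $\square$

By the appendix, the simultaneous Brjuno condition amounts to
$$
\mathcal B:=\sum_{\nu\ge0}\frac1{2^\nu}\log\frac1{\omega(2^{\nu+1})}<+\infty.
$$
We can now prove Theorem 1.1, in the following quantitative form.

**Theorem 3.3.** *Let $f_1,\dots,f_h$ have diagonal linear parts with $\mathcal B<+\infty$, and suppose that they have a formal simultaneous linearization. Then they have a non-resonant one, and it converges on the polydisc of radius*
$$
r_\infty=\frac{r_0\,e^{-\mathcal B}}{(60hM)^2}.
$$

*Proof.* Proposition 2.1 provides a non-resonant linearization $\varphi$. For $\nu\ge0$ put
$$
\Delta_\nu=D[\varphi]_{2^{\nu+1}}-D[\varphi]_{2^\nu},\qquad \theta_\nu=\frac{\omega(2^{\nu+1})}{30hM\,2^\nu}<1,\qquad r_{\nu+1}=\theta_\nu^{1/2^\nu}\,r_\nu.
$$
We claim that
$$
\|\Delta_\nu\|_{r_{\nu+1}}\le\frac1{10\cdot2^\nu}\qquad\text{for all }\nu\ge0. \tag{9}
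$$
Suppose that this holds for all indices smaller than $\nu$, which is no assumption when $\nu=0$. Since the radii decrease and $D[\varphi]_1=I$,
$$
\|D[\varphi]_{2^\nu}-I\|_{r_\nu}\le\sum_{i<\nu}\|\Delta_i\|_{r_{i+1}}\le\frac15.
$$
So Lemma 3.2 applies with $m=2^\nu$ and $r=r_\nu$. As $\Delta_\nu\in O_{2^\nu}$, we get
$$
\|\Delta_\nu\|_{r_{\nu+1}}\le\Big(\frac{r_{\nu+1}}{r_\nu}\Big)^{2^\nu}\|\Delta_\nu\|_{r_\nu}\le\theta_\nu\,\frac{3hM}{\omega(2^{\nu+1})}=\frac1{10\cdot2^\nu},
$$
which proves (9).

Because $\sum_{\nu\ge0}2^{-\nu}=\sum_{\nu\ge0}\nu2^{-\nu}=2$, we have
$$
\sum_{\nu\ge0}\frac1{2^\nu}\log\frac1{\theta_\nu}=\mathcal B+2\log(60hM).
$$
Hence $r_\nu$ decreases to $r_\infty>0$. Summing (9) gives $\|D\varphi-I\|_{r_\infty}\le\frac15$, so $\|\varphi\|_{r_\infty}<+\infty$ by (4). Thus $\varphi$ converges on the polydisc of radius $r_\infty$. Being tangent to the identity, it is a germ of biholomorphism, and it solves (1). $\square$

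*Proof of Theorem 1.2.* Germs that are simultaneously conjugate to diagonal linear maps commute. Conversely, if the $f_k$ commute, they have a formal simultaneous linearization by Proposition 2.1, and then a holomorphic one by Theorem 1.1. $\square$

**Remark 3.4.** With resonances, avoiding the count of small divisors does more than shorten the proof. The count relies on the same very small divisor not recurring at nearby multi-indices, and this can fail when $\Lambda_k^P=1$ for some nonzero $P\in\mathbb N^n$ and all $k$.

For example, let $\Lambda_1=\Lambda_2=\operatorname{Diag}(\lambda,1)$, where $\lambda=e^{2\pi i\alpha}$ and $\alpha$ is the golden mean. Then $\omega(m)\ge c/m$ for some $c>0$, so (2) holds. For $Q=(q,s)$ with $q\ge2$, the smallest divisor is
$$
\eta_q=\min\{|\lambda^q-\lambda|,\,|\lambda^q-1|\}>0,
$$
which does not depend on $s$. The majorants $\delta_Q$ of [R2, Section 3] then satisfy $\delta_{(q,s)}\ge\eta_q^{-1}\delta_{(q,s-1)}$. Hence
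$$
\sup_Q\frac1{|Q|}\log\delta_Q\ge\sup_{q\ge2}\log\frac1{\eta_q}=+\infty,
$$
and these majorants cannot give convergence.

Read literally, [R2, Definition 1.2] excludes this example, because its minimum vanishes as soon as some $Q$ is resonant for one coordinate but not for all. Definition 1.2 above discards the resonant pairs, as in [St] and as the discussion in [R2] intends. Theorems 1.1 and 1.2 cover both readings.

## Appendix: Reduction to the dyadic Brjuno series

The following fact goes back to [Brj].

**Lemma A.1.** *The simultaneous Brjuno condition holds if and only if $\mathcal B<+\infty$.*

*Proof.* If $\mathcal B<+\infty$, take $m_i=2^i$. Conversely, assume (2). The sets
$$
S_i=\{\nu\ge0: m_i<2^{\nu+1}\le m_{i+1}\},\qquad i\ge0,
$$
are disjoint and cover $\mathbb N$. For $\nu\in S_i$ we have $2^{-\nu}<2/m_i$, so $\sum_{\nu\in S_i}2^{-\nu}\le4/m_i$. Since $\omega$ is non-increasing and at most $1$,
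$$
\mathcal B=\sum_{i\ge0}\sum_{\nu\in S_i}\frac1{2^\nu}\log\frac1{\omega(2^{\nu+1})}\le4\sum_{i\ge0}\frac1{m_i}\log\frac1{\omega(m_{i+1})}<+\infty.\qquad\square
$$

## References

[Be] Bernard, P.: *The Siegel–Bruno linearization theorem*, Regul. Chaotic Dyn. **28** (2023), pp. 756–762; arXiv:2312.07119.

[Brj] Brjuno, A. D.: *Analytic form of differential equations*, Trans. Moscow Math. Soc. **25** (1971), pp. 131–288; **26** (1972), pp. 199–239.

[C] Chaperon, M.: *Géométrie différentielle et singularités de systèmes dynamiques*, Astérisque **138–139** (1986).

[ÉV] Écalle, J., Vallet, B.: *Correction and linearization of resonant vector fields and diffeomorphisms*, Math. Z. **229** (1998), pp. 249–318.

[FMS] Fauvet, F., Menous, F., Sauzin, D.: *Explicit linearization of multi-dimensional germs and vector fields through Ecalle's tree expansions*, Preprint, 2025, arXiv:2507.13216.

[GM] Gaivão, J. P., Morgadinho, T.: *A KAM-type proof of the Siegel–Brjuno linearization theorem in ultradifferentiable classes*, Preprint, 2026, arXiv:2612.15299.

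[GY] Gramchev, T., Yoshino, M.: *Rapidly convergent iteration method for simultaneous normal forms of commuting maps*, Math. Z. **231** (1999), pp. 745–770.

[M] Moser, J.: *On commuting circle mappings and simultaneous Diophantine approximations*, Math. Z. **205** (1990), pp. 105–121.

[Pö] Pöschel, J.: *On invariant manifolds of complex analytic mappings near fixed points*, Expo. Math. **4** (1986), pp. 97–109.

[R1] Raissy, J.: *Brjuno conditions for linearization in presence of resonances*, in "Asymptotics in Dynamics, Geometry and PDEs; Generalized Borel Summation", vol. I, Edizioni della Normale, Pisa, 2011, pp. 201–218; arXiv:0911.4341.

[R2] Raissy, J.: *Holomorphic linearization of commuting germs of holomorphic maps*, with erratum, arXiv:1005.3434.

[Rü1] Rüssmann, H.: *Kleine Nenner II: Bemerkungen zur Newtonschen Methode*, Nachr. Akad. Wiss. Göttingen Math.-Phys. Kl. II (1972), pp. 1–10.

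[Rü2] Rüssmann, H.: *Stability of elliptic fixed points of analytic area-preserving mappings under the Bruno condition*, Ergodic Theory Dynam. Systems **22** (2002), pp. 1551–1573.

[Si] Siegel, C. L.: *Iteration of analytic functions*, Ann. of Math. (2) **43** (1942), pp. 607–612.

[St] Stolovitch, L.: *Family of intersecting totally real manifolds of $(\mathbb C^n,0)$ and CR-singularities*, Preprint, 2005, arXiv:math/0506052.

[Z] Zehnder, E.: *A simple proof of a generalization of a theorem by C. L. Siegel*, in "Geometry and Topology", Lecture Notes in Math. **597**, Springer, Berlin, 1977, pp. 855–866.
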